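\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bM}{\mathbf{M}}

\begin{document}
\title[Joint universality along integers and primes]{Joint universality for dependent $L$-functions along integers and primes}
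\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 11M06, 11M41}
\keywords{joint universality, discrete universality, prime numbers, Hardy field}

\begin{abstract}
We determine all real parameters for which the shifts $L(s+i\alpha_jk^{a_j}\log^{b_j}k;\chi_j)$ of arbitrary Dirichlet $L$-functions are jointly universal in $1/2<\Re(s)<1$ when $k$ runs only over the positive integers, or only over the primes. More generally, we give a necessary and sufficient condition for shifts from a Hardy field which grow at most polynomially and at least a little faster than $\log k$. The polynomial bound is sharp: beyond it the criterion holds for almost every translate of the integers or of the primes, but not always for every translate. The whole strip is reached by means of the recently proved Riemann hypothesis for Dirichlet $L$-functions. Without that theorem we obtain an explicit smaller strip for shifts of power growth.
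\end{abstract}

\maketitle

\section{Introduction}

Voronin's theorem \cite{V} of 1975 says that vertical shifts of the Riemann zeta-function approximate every non-vanishing analytic function in the strip $D=\{s\in\C:1/2<\Re(s)<1\}$. Dirichlet $L$-functions with pairwise non-equivalent characters do so simultaneously (see \cite{Bag}). For equivalent characters this is false, and Pa\'nkowski \cite{P18} overcame the obstruction by giving each function its own shift. Let $K\subset D$ be compact with connected complement, let $f_1,\ldots,f_n$ be continuous and non-vanishing on $K$ and analytic in its interior, and let $\varepsilon>0$. The main theorem of \cite{P18} states that, for arbitrary characters $\chi_j$, the real numbers $\tau$ with
\begin{equation}\label{eq:approx}
\max_{1\le j\le n}\max_{s\in K}|L(s+i\gamma_j(\tau);\chi_j)-f_j(s)|<\varepsilon
\end{equation}
have positive lower density. There $\gamma_j(t)=\alpha_jt^{a_j}\log^{b_j}t$ with $\alpha_j\neq0$ and $a_j>0$, the pairs $(a_j,b_j)$ are distinct, and $b_j\notin(0,1]$ if $a_j$ is an integer.

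For real $\tau$ this has since been extended in several ways. Andersson et al.\ \cite{An} allowed a single shift to grow exponentially. Nakai treated tuples of rapidly growing shifts \cite{N1} and powers of $\log\tau$ \cite{N2}. Recently Pa\'nkowski \cite{P26} settled the case of $\zeta(s+id_j\tau)$ with arbitrary real $d_j$.

Much less is known if $\tau$ has to be an integer. Such a result is stated in \cite[Theorem 1.2]{P18}. However, when Gallagher's lemma is applied in the proof of \cite[Proposition 4.3]{P18}, the factor $\gamma'$ coming from the chain rule is missing, so that argument requires bounded derivatives. For a superlinear shift the points $\gamma(k)$ are too sparse to be controlled by a continuous mean value. Sourmelidis \cite{So} studied second moments along polynomials near $\Re(s)=1$. The closest result to ours is due to Dundulis, Garunk\v{s}tis, Laurin\v{c}ikas and \v{S}im\.{e}nas \cite{DGLS}. They proved universality of $\zeta(s)$ along the $d$th powers of the Gram points for $\Re(s)>1-1/(d(2^{d+1}-2))$, for $\Re(s)>7/8$ if $d=2$, and in $D$ under the Lindel\"of hypothesis. Their argument concerns one shift and uses its non-vanishing $(d+1)$st derivative, so it does not cover a polynomial such as $k^2$.

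In this paper we show that $\tau$ in \eqref{eq:approx} can be taken to be an integer, and even a prime, and we find the exact condition on the shifts. Throughout, $\cS$ is either $\N$ or the set $\PP$ of primes. We call the pairs $(\chi_j,\gamma_j)$ \emph{jointly universal along} $\cS$ if, for all $K$, $f_j$ and $\varepsilon$ as above,
\[
\liminf_{T\to\infty}\frac{\sharp\{\tau\in\cS\cap[1,T]:\text{\eqref{eq:approx} holds}\}}{\sharp(\cS\cap[1,T])}>0.
\]
Our shifts belong to a \emph{Hardy field}, that is, a field of germs of real functions at $+\infty$ which is closed under differentiation. The basic example consists of the logarithmico-exponential functions, which are built from $t$ and real constants by arithmetic operations, $\exp$ and $\log$. We assume that
\begin{equation}\label{eq:growth}
\lim_{t\to\infty}\frac{|\gamma_j(t)|}{\log t\,(\log\log t)^B}=\infty\qquad\text{for every $B>0$ and every $j$}.
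\end{equation}
The pairs $(\chi_j,\gamma_j)$ are called \emph{separated} if both of the following conditions hold for all $j\ne l$, as $t\to\infty$:
\begin{itemize}
\item $|\gamma_j-\gamma_l|\gg\log t$, or $\gamma_j-\gamma_l$ is bounded and $\chi_j$ is not equivalent to $\chi_l$;
\item $|\gamma_j+\gamma_l|\gg\log t$, or $\gamma_j+\gamma_l$ is bounded and $\chi_j$ is not equivalent to $\overline{\chi_l}$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $\chi_1,\ldots,\chi_n$ be Dirichlet characters. Let $\gamma_1,\ldots,\gamma_n$ belong to a Hardy field, satisfy \eqref{eq:growth}, and have at most polynomial growth. Then the following properties of the pairs $(\chi_j,\gamma_j)$ are equivalent:
\begin{enumerate}[\upshape(a)]
\item they are jointly universal along the positive integers;
\item they are jointly universal along the primes;
\item they are separated.
\end{enumerate}
\end{theorem}

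For the shifts of \cite{P18} this decides every case.

\begin{corollary}\label{cor:powers}
Let $\gamma_j(t)=\alpha_jt^{a_j}\log^{b_j}t$ with arbitrary real $\alpha_j,a_j,b_j$. The pairs $(\chi_j,\gamma_j)$ are jointly universal along $\cS$ if and only if
\begin{enumerate}[\upshape(i)]
\item for every $j$ we have $\alpha_j\ne0$, and either $a_j>0$, or $a_j=0$ and $b_j>1$;
\item for $j\ne l$ the character $\chi_j$ is not equivalent to $\chi_l$ when $\gamma_j=\gamma_l$, and not equivalent to $\overline{\chi_l}$ when $\gamma_j=-\gamma_l$.
\end{enumerate}
\end{corollary}

These statements are stronger than their versions for real $\tau$. Indeed, the hypotheses are unchanged if $\gamma_j(t)$ is replaced by $\gamma_j(t+\theta)$. Integrating over $\theta\in[0,1]$ and using Fatou's lemma, we see that for separated pairs the real solutions of \eqref{eq:approx} have positive lower density. Thus Theorem \ref{thm:main} contains both theorems of \cite{P18} and the universality theorem of \cite{P26}.

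No linear independence of the shifts is needed. For instance, the $n$ consecutive terms $\zeta(s+i(k+j)^2)$, $1\le j\le n$, approximate $n$ prescribed functions for a positive proportion of the primes $k$. The same holds with $(k+j)\log^b(k+j)$ in place of $(k+j)^2$, for $n\ge 2$, exactly when $b\ge1$. On the other hand, the shifts $t^2$ and $t^2+\log\log t$ fail for every choice of characters.

It is natural to ask whether the assumption of polynomial growth can be removed. The answer is negative for every faster logarithmico-exponential rate, but it becomes positive after a generic translation.

\begin{theorem}\label{thm:fast}
\begin{enumerate}[\upshape(a)]
\item Let $\gamma_1,\ldots,\gamma_n$ belong to a Hardy field and satisfy \eqref{eq:growth}. For almost every $\theta\in[0,1]$, the pairs $(\chi_j,\gamma_j(\cdot+\theta))$ are jointly universal along $\cS$ if and only if they are separated.
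\item Let $\chi$ be a Dirichlet character and let $g$ be a logarithmico-exponential function with $g(t)/t^A\to\infty$ for every $A$. There is a function $\gamma\sim g$ belonging to a Hardy field such that, for all large integers $k$,
\[
\max_{s\in\{3/4,\,3/4+i\}}|L(s+i\gamma(k);\chi)-s|\ge 1/2.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:RH}
We use the theorem of Alp\"oge and Claude that no Dirichlet $L$-function vanishes for $\Re(s)>1/2$. It was released with a formal proof in November 2026; see \cite[Theorem 1.1]{Ban}. It serves only to verify the hypothesis of Lemma \ref{lem:short}. If $t^\delta\ll|\gamma_j(t)|\ll t^a$ with $\delta>0$ and $a\ge1$, we also prove Theorem \ref{thm:main} without it, with $D$ replaced by the strip
\[
1-\frac1{3a-1}<\Re(s)<1.
\]
For shifts of quadratic size this is $4/5<\Re(s)<1$.
\end{remark}

Two questions are not decided here. One concerns shifts which grow faster than $\log t$ but violate \eqref{eq:growth}. The other concerns individual sequences of superpolynomial growth, such as $2^k$.

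Let us recall what we need about Hardy fields (see \cite{Bo,Ro}). Every Hardy field lies in one which contains $\R(t)$ and is closed under $\exp$ and $\log|\cdot|$, and $\cH$ always denotes such a field. Each $g\in\cH$ is eventually monotone and of constant sign, and has a limit in $[-\infty,\infty]$. Comparing derivatives and integrating, one obtains the following facts for large $t$.
\begin{enumerate}[\upshape({H}1)]
\item If $g\ll t^a$ with $a\in\R$, then $g'\ll t^{a-1}$.
\item If $g$ is unbounded, then $|g'|\ge t^{-4/3}$.
\item If $g\ll\log t$, then $g/\log t$ and $tg'$ have the same finite limit $c$. Hence $g(vT)-g(T)\to c\log v$ as $T\to\infty$, locally uniformly in $v>0$.
\item If $g$ satisfies \eqref{eq:growth}, then $t|g'|\ge(\log|g|)^B$ for every fixed $B>0$.
\end{enumerate}
For (H4), note that the opposite inequality gives $|g|/(\log|g|)^B\ll\log t$, and so $g\ll\log t\,(\log\log t)^B$. We write $\cN=\{g\in\cH:g\ll\log t\}$. The letters $p,q$ denote primes. Implied constants may depend on the characters, the shifts and the compact sets.

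\section{Approximation by finite Euler products}

As usual, the proof has two steps: we approximate the targets by truncated Euler products, and then compare these with the $L$-functions. This section contains the first step. Put
\[
L_y(s;\chi)=\prod_{p\le y}\bigl(1-\chi(p)p^{-s}\bigr)^{-1},
\]
and define $\log L_y$ as the sum of principal logarithms. Let $\bP_T$ and $\bE_T$ denote proportion and average over $k\in\cS\cap[1,T]$. The values of the shifts at small $k$ are immaterial.

Given $K$, fix an open rectangle $G\supset K$ with $\overline G\subset D$, and let $\sigma_1=\inf_G\Re(s)$ and $\sigma_2=\sup_G\Re(s)$. Let $\cB$ be the Hilbert space of square integrable analytic functions on $G$. Polynomials are dense in $\cB$, and $\max_K|g|\ll\|g\|$ for $g\in\cB$.

The distribution of the shifts enters through the following property.
\begin{itemize}
\item[(U)] If $\Phi=\sum_j\gamma_j\log r_j$ with positive rationals $r_j$, and $\Phi\notin2\pi\Q[t]+\cN$, then $\bE_Te^{i\Phi(k)}\to0$ as $T\to\infty$.
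\end{itemize}
It holds for all shifts in $\cH$ of polynomial growth. Indeed, suppose that $g\in\cH$ has polynomial growth and $|g-P|/\log t\to\infty$ for all $P\in\Q[t]$. Then $(g(k))_{k\in\cS}$ is uniformly distributed mod $1$. This is a theorem of Boshernitzan \cite{Bo} for $\cS=\N$, and of Bergelson, Kolesnik and Son \cite{BKS} for $\cS=\PP$.

\begin{lemma}\label{lem:finite}
Suppose that $\gamma_1,\ldots,\gamma_n\in\cH\setminus\cN$ satisfy {\upshape(U)} and that the pairs $(\chi_j,\gamma_j)$ are separated. Let $g\in\cB^n$ and $\varepsilon>0$. Every sequence $T\to\infty$ has a subsequence along which
\[
\liminf\bP_T\Bigl(\bigl\|\bigl(\log L_y(s+i\gamma_j(k);\chi_j)\bigr)_{j\le n}-g\bigr\|<\varepsilon\Bigr)\ge c
\]
for all large $y$, with $c>0$ independent of $y$.
\end{lemma}

We need two auxiliary results. The first confines the accidental relations to finitely many primes. For two linear shifts this idea, based on the six exponentials theorem, is due to Pa\'nkowski \cite{P09}; compare also \cite{P26}.

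\begin{lemma}\label{lem:rank}
Let $\beta_1,\ldots,\beta_d\in\cH$ be linearly independent over $\Q$ modulo $\cN$, and let
\[
\Gamma=\Bigl\{r\in\Q_{>0}^d:\sum_{h=1}^d\beta_h\log r_h\in2\pi\Q[t]+\cN\Bigr\}.
\]
Only finitely many primes occur in the factorizations of the coordinates of the elements of $\Gamma$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the $\Q$-vector space of logarithms of non-zero algebraic numbers. By a theorem of Emsalem, which rests on work of Waldschmidt (see \cite[Theorem 11.5]{W}), if $W\subset\C^d$ is a complex subspace with $W\cap\Q^d=\{0\}$, then $W\cap\mathcal L^d$ has finite dimension over $\Q$.

For $r\in\Gamma$ there is a unique $P_r\in t\Q[t]$ with $\sum_h\beta_h\log r_h-2\pi P_r\in\cN$, and $r\mapsto P_r$ is a homomorphism. Its kernel consists of those $r$ for which $(\log r_h)_h$ lies in $V=\{x\in\R^d:\sum_hx_h\beta_h\in\cN\}$. As $V\cap\Q^d=\{0\}$, the theorem with $W=V+iV$ shows that the kernel has finite rank.

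Polynomials in $t\Q[t]$ which are independent over $\Q$ are also independent over $\R$ modulo $\cN$. Hence the image has rank at most $d$, and $\Gamma$ has finite rank. Every element of $\Gamma$ therefore has a power in one fixed finitely generated subgroup, which proves the lemma.
\end{proof}

The second result is a denseness lemma. It follows the rearrangement method of Pecherskii and Voronin, and uses orthogonality on short ranges of primes as in \cite{LNP}. We shall have orthogonality only on some of these ranges, and the lemma is arranged accordingly. Given $\varrho>0$, let $\bM_\nu$ denote the average over the primes with $\nu\varrho\le\log p<(\nu+1)\varrho$, for large $\nu\in\N$. Let $\TT$ be the unit circle, and write $\omega^m=\omega_1^{m_1}\cdots\omega_d^{m_d}$ for $\omega\in\TT^d$ and $m\in\Z^d$.

\begin{lemma}\label{lem:dense}
There are $\varrho,\delta\in(0,1]$, depending only on $G$ and $n$, with the following property. Let $m_1,\ldots,m_n\in\Z^d\setminus\{0\}$, and let $z_j(p)\in\TT$ for $p>y_0$. Call $\nu$ \emph{bad} if for some $j\ne l$
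\[
m_j=m_l\ \text{ and }\ |\bM_\nu(z_j\overline{z_l})|>\frac1{2n},\qquad\text{or}\qquad m_j=-m_l\ \text{ and }\ |\bM_\nu(z_jz_l)|>\frac1{2n}.
\]
Suppose that the bad $\nu$ have lower logarithmic density less than $\delta$. Put
\[
X_p(\omega)=\bigl(-\log(1-z_j(p)\omega^{m_j}p^{-s})\bigr)_{j\le n}.
\]
If the $\omega_p$ are independent and uniform on $\TT^d$, then $\sum_{p>y_0}X_p(\omega_p)$ converges in mean square and lies in any given ball of $\cB^n$ with positive probability.
\end{lemma}

\begin{proof}
The terms have mean zero and $\max_\omega\|X_p(\omega)\|\ll p^{-\sigma_1}$, which gives the convergence. We claim that
\begin{equation}\label{eq:diverge}
\sum_p\max_\omega\lambda(X_p(\omega))=\infty
\end{equation}
for every non-zero continuous real linear functional $\lambda$ on $\cB^n$.

Let us first deduce the lemma. Fix $g\in\cB^n$ and $\varepsilon>0$, and take $y_1>y_0$ with $\sum_{p>y_1}\max\|X_p\|^2<\varepsilon^2$. The closed convex hull $C_p$ of the range of $X_p$ contains $0$. So the union over $Y$ of the sets $\sum_{y_1<p\le Y}C_p$ is convex, and it is dense by \eqref{eq:diverge} and the Hahn--Banach theorem. Fix $\omega_p$ arbitrarily for $p\le y_1$. Then there are $Y$ and convex combinations $x_p$ of values of $X_p$ such that
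\[
\Bigl\|\sum_{y_0<p\le y_1}X_p(\omega_p)+\sum_{y_1<p\le Y}x_p-g\Bigr\|<\varepsilon.
\]
Regard each $x_p$ as the mean of a random value of $X_p$, these values being independent. Their sum has variance less than $\varepsilon^2$. Hence some choice of the $\omega_p$ satisfies $\|\sum_{y_0<p\le Y}X_p(\omega_p)-g\|<2\varepsilon$. By continuity this has positive probability for uniform $\omega_p$. Independently, the sum over $p>Y$ has norm less than $\varepsilon$ with positive probability, and the lemma follows.

To prove \eqref{eq:diverge}, write $\lambda=\Re\sum_j\lambda_j$ with complex linear functionals $\lambda_j$ on $\cB$, and put $\Delta_j(w)=\lambda_j(e^{-sw})$. These are entire functions of exponential type at most $R=\max(1,\sup_G|s|)$, and
\begin{equation}\label{eq:Delta}
\Delta_j(x)\ll1,\qquad\Delta_j(-x)\ll e^{\sigma_2x}\qquad(x\ge0).
\end{equation}
Since polynomials are dense, we may assume that $\Delta_1\not\equiv0$. Up to the summable error $O(p^{-2\sigma_1})$, the function $\lambda(X_p(\omega))$ equals
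\[
\Re\sum_jz_j(p)\Delta_j(\log p)\omega^{m_j}.
\]
The maximum of a real function of mean zero is at least half of its $L^1$-norm, and hence at least half the modulus of any Fourier coefficient. We use the coefficient at $m_1$. Let $J=\{j:m_j=\pm m_1\}$. For $j\in J$ put $(z_j^*,F_j(w))=(z_j,\Delta_j(w))$ if $m_j=m_1$, and $(z_j^*,F_j(w))=(\overline{z_j},\overline{\Delta_j(\overline w)})$ otherwise. It suffices to show that
\begin{equation}\label{eq:diverge2}
\sum_p\Bigl|\sum_{j\in J}z_j^*(p)F_j(\log p)\Bigr|=\infty.
\end{equation}

Let $F=(F_j)_{j\in J}$, with Euclidean norm $|F|$, and let $\mathcal X=\{x\ge1:|F(x)|\ge e^{-x}\}$. Carleman's formula \cite[\S3.7]{Ti}, applied to a non-zero entire function of exponential type, gives
\[
\int_1^U\Bigl(\frac1{x^2}-\frac1{U^2}\Bigr)\log|\Delta_1(x)\Delta_1(-x)|\,dx\ge-O(1).
\]
By \eqref{eq:Delta} the logarithm is at most $(\sigma_2-1+1_{\mathcal X}(x))x+O(1)$. With $\delta=(1-\sigma_2)/3$ we obtain
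\[
\int_{\mathcal X\cap[1,U]}\frac{dx}x\ge3\delta\log U-O(1).
\]
So the $\nu$ for which $I_\nu=[\nu\varrho,(\nu+1)\varrho)$ meets $\mathcal X$ have lower logarithmic density at least $3\delta$.

Next choose $O_n(1)$ real linear forms on $\C^J$ such that two unit vectors at which all the forms have the same signs (in $\{-,0,+\}$) are within $1/(4n)$ of each other. In real coordinates one can take the forms $Mx_a-hx_b$ with integers $|h|\le M$ and $M$ large. The values of these forms at $F(x)$, and also $|F(x)|^2-e^{-2x}$, extend from $\R$ to entire functions of exponential type at most $2R$. By Jensen's formula, those which do not vanish identically have altogether at most $C_0U+O(1)$ zeros in $[0,U]$, where $C_0\ge1$ depends only on $G$ and $n$. Put $\varrho=\delta/C_0$. Then the $\nu$ for which $I_\nu$ contains one of these zeros have upper density at most $\delta$.

It follows that there is a set of $\nu$, of upper logarithmic density at least $\delta$, such that $\nu$ is not bad, and $I_\nu$ meets $\mathcal X$ and contains none of the zeros. On such an interval $|F(x)|\ge e^{-x}$, and $F(x)/|F(x)|$ stays within $1/(4n)$ of a fixed unit vector $(w_j)$. Moreover,
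\[
\bM_\nu\Bigl|\sum_jz_j^*w_j\Bigr|^2\ge1-\frac1{2n}\Bigl(\sum_j|w_j|\Bigr)^2\ge\frac12.
\]
Since $|\sum_jz_j^*w_j|\le\sqrt n$, the first absolute moment is at least $1/(2\sqrt n)$. Replacing $(w_j)$ by $F/|F|$ loses at most half of this. By the prime number theorem, the primes with $\log p\in I_\nu$ therefore contribute
\[
\gg e^{-\nu\varrho}\,\sharp\{p:\log p\in I_\nu\}\gg1/\nu
\]
to \eqref{eq:diverge2}. The sum over our set of $\nu$ diverges.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:finite}]
The $\gamma_j$ generate a free abelian subgroup of $\cH/\cN$. Choose integer combinations $\beta_1,\ldots,\beta_d$ of them which represent a basis, and write
\[
\gamma_j=m_j\cdot\beta+\phi_j,\qquad m_j\in\Z^d\setminus\{0\},\quad\phi_j\in\cN,\quad c_j=\lim_{t\to\infty}\frac{\phi_j(t)}{\log t}.
\]
Let $y_0$ exceed the moduli of the characters and the primes from Lemma \ref{lem:rank}. By compactness we can pass to a subsequence of $T$ along which $p^{-i\phi_j(T)}\to\xi_j(p)$ for all $j,p$, and along which
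\[
\Bigl(k/T,\ \bigl(p^{-i\beta_1(k)},\ldots,p^{-i\beta_d(k)}\bigr)_{p\in\PP}\Bigr)
\]
converges in law under $\bP_T$ to a random element $(v,(\omega_p)_p)$. The variable $v$ is uniform on $[0,1]$; for $\cS=\PP$ this is the prime number theorem.

A character of $\prod_p\TT^d$ which involves a prime $p>y_0$ corresponds to a phase $\Phi=\sum_h\beta_h\log r_h$ with $r\notin\Gamma$. By (U) we have $\bE_T(1_{k\le xT}e^{i\Phi(k)})\to0$ for every $x\in(0,1]$. Hence $\bE_T(\psi(k/T)e^{i\Phi(k)})\to0$ for every continuous $\psi$. It follows that the $\omega_p$ with $p>y_0$ are uniform, independent, and jointly independent of $(v,(\omega_p)_{p\le y_0})$.

Put $u=\log v$ and $z_j(p)=\chi_j(p)\xi_j(p)p^{-ic_ju}$. By (H3), for fixed $y$ the vector in the lemma converges in law to
\[
Z_y=\sum_{p\le y}\bigl(-\log(1-z_j(p)\omega_p^{m_j}p^{-s})\bigr)_{j\le n}.
\]
We show that the $z_j$ satisfy the hypothesis of Lemma \ref{lem:dense} for all real $u$ outside a set of finite measure.

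Let $j\ne l$ and $m_j=m_l$, so that $\gamma_j-\gamma_l=\phi_j-\phi_l$. Suppose first that $c_j=c_l$. Since the pairs are separated, $\phi_j-\phi_l$ has a finite limit $\kappa$, and $z_j(p)\overline{z_l(p)}=\chi_j\overline{\chi_l}(p)p^{-i\kappa}$ with a non-principal character $\chi_j\overline{\chi_l}$. So $\bM_\nu(z_j\overline{z_l})$ does not depend on $u$, and it tends to $0$ by the prime number theorem for progressions.

Suppose next that $c=c_j-c_l\ne0$. Fix $U>0$ and let $\mathcal F\ge0$ be the Fourier transform of $\max(0,1-|u|/(2U))$, so that $\int\mathcal F=2\pi$. Expanding the square gives
\[
\int_{-U}^U|\bM_\nu(z_j\overline{z_l})|^2\,du\le2\,\bM_\nu\bM_\nu\,\mathcal F\bigl(c\log(p/q)\bigr),
\]
where we average over both $p$ and $q$. As $\nu\to\infty$, the law of $\log p-\nu\varrho$ tends to a law with density at most $e/\varrho$. So the upper limit of the right-hand side is at most $4\pi e/(\varrho|c|)$, whatever $U$ is. The case $m_j=-m_l$ is the same, with $\phi_j+\phi_l$ and $z_jz_l$.

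By Chebyshev's inequality there is a constant $C_1$, independent of $U$, such that every sufficiently large $\nu$ is bad only for a set of $u\in[-U,U]$ of measure at most $C_1$. Let $b(u)$ be the lower logarithmic density of the bad $\nu$. Fatou's lemma gives $\int_{-U}^Ub(u)\,du\le C_1$ for every $U$. Hence $b(u)<\delta$ outside a set of measure at most $C_1/\delta$, as asserted.

The variable $u$ has a positive density on the whole half-line $(-\infty,0)$, so $b(u)<\delta$ with positive probability. Let $Z$ be the mean square limit of $Z_y$. Conditioning on $(v,(\omega_p)_{p\le y_0})$ and applying Lemma \ref{lem:dense}, we get $\bP(\|Z-g\|<\varepsilon)>0$. The event is open, so the portmanteau theorem, used for $y\to\infty$ and for $T\to\infty$, proves the lemma with half of this probability as the constant.
\end{proof}

\section{The second moment along integers and primes}

We now compare $L$ with $L_y$ at the points $s+i\gamma(k)$. The required property of a pair $(\chi,\gamma)$ is the following.
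\begin{itemize}
\item[(A)] For every compact $K\subset D$ and every $\varepsilon>0$,
\[
\lim_{y\to\infty}\limsup_{T\to\infty}\bP_T\Bigl(\max_{s\in K}\Bigl|\frac{L(s+i\gamma(k);\chi)}{L_y(s+i\gamma(k);\chi)}-1\Bigr|>\varepsilon\Bigr)=0.
\]
\end{itemize}
Write $\bP_T^*$ and $\bE_T^*$ for proportion and average over $\cS\cap(T,2T]$. By dyadic decomposition it is enough to check (A) with $\bP_T^*$, where $T$ runs over the powers of $2$.

\begin{proposition}\label{prop:A}
If $\gamma\in\cH$ has polynomial growth and satisfies \eqref{eq:growth}, then {\upshape(A)} holds for every Dirichlet character $\chi$.
\end{proposition}

We avoid the second moment of $L$ itself. Instead we pass to an Euler product of logarithmic length, by a classical argument of Littlewood (see \cite[Lemma 1]{GS}, and \cite{LLR} for its use in universality).

\begin{lemma}\label{lem:short}
There is $B=B(K,G)\ge1$ with the following property. Let $(\log|t|)^B\le X\le|t|^{1/2}$, and suppose that $L(z;\chi)\ne0$ for $\Re(z)>\sigma_1$, $|\Im(z)-t|\le2X$. Then, as $|t|\to\infty$, uniformly in $X$ and $s\in K$,
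\[
L(s+it;\chi)=(1+o(1))L_X(s+it;\chi).
\]
\end{lemma}

\begin{proof}
Let $2\eta=\min_K\Re(s)-\sigma_1$. The Borel--Carath\'eodory theorem, applied to discs centred on $\Re(z)=2$, gives $\log L(z;\chi)\ll\log|t|$ for $\Re(z)\ge\sigma_1+\eta$ and $|\Im(z)-t|\le2X-2$. With $\sigma=\Re(s)$ and $c=1-\sigma+1/\log X$, Perron's formula reads
\[
\sum_{2\le m\le X}\frac{\Lambda(m)\chi(m)}{m^{s+it}\log m}=\frac1{2\pi i}\int_{c-iX}^{c+iX}\log L(s+it+w;\chi)\frac{X^w}w\,dw+O\Bigl(\frac{\log X}{X^{\sigma}}\Bigr).
\]
The left-hand side is $\log L_X(s+it;\chi)+O(X^{1/2-\sigma})$. Moving the contour to $\Re(w)=-\eta$, we find that the right-hand side is $\log L(s+it;\chi)+O(X^{-\eta}\log X\log|t|)$. So $B=2/\eta$ will do.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $\tau$ be a real random variable such that
\begin{equation}\label{eq:MV}
\bE\Bigl|\sum_{p\le X}x_pp^{-i\tau}\Bigr|^2\le C\sum_{p\le X}|x_p|^2
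\end{equation}
for all complex $x_p$. Then, for $2\le y\le X$ and $\varepsilon>0$,
\[
\bP\Bigl(\max_{s\in K}\Bigl|\frac{L_X(s+i\tau;\chi)}{L_y(s+i\tau;\chi)}-1\Bigr|>\varepsilon\Bigr)\ll_{C,\varepsilon}y^{1-2\sigma_1}.
\]
\end{lemma}

\begin{proof}
On $G$ the logarithm of the quotient is $\sum_{y<p\le X}\chi(p)p^{-s-i\tau}+O(y^{1-2\sigma_1})$. Integrating \eqref{eq:MV} over $s\in G$, we see that its norm in $\cB$ has mean square $O(y^{1-2\sigma_1})$. Now apply Chebyshev's inequality.
\end{proof}

It remains to prove \eqref{eq:MV} for $\tau=\gamma(k)$. An individual off-diagonal term need not be small: take $\gamma(k)=2\pi k^2/\log(3/2)$. We shall see, however, that on a short interval at most one pair of primes can behave in this way. Two known results are used, where $e(x)=e^{2\pi ix}$ and $\|x\|$ is the distance from $x$ to $\Z$.

\begin{lemma}\label{lem:weyl}
Let $R\in\N$ and $A\ge2$, and let $w=1$ or $w=\Lambda$. There is $C$ such that the following holds for large integers $N$ and $H=N^{3/4}$. If $\vartheta_1,\ldots,\vartheta_R$ are real and
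\[
\Bigl|\sum_{N<k\le N+H}w(k)\,e\Bigl(\sum_{r=1}^R\vartheta_r(k-N)^r\Bigr)\Bigr|\ge\frac H{(\log N)^A},
\]
then some positive integer $m\le(\log N)^C$ satisfies $\|m\vartheta_r\|\le(\log N)^CH^{-r}$ for all $1\le r\le R$.
\end{lemma}

\begin{proof}
For $w=1$ this is a form of Weyl's inequality; see \cite[Proposition 4.3]{GT}. For $w=\Lambda$ it is a theorem of Matom\"aki and Shao \cite[Theorem 1.3]{MS}, which allows any exponent greater than $2/3$ in place of $3/4$.
\end{proof}

\begin{lemma}\label{lem:baker}
Let $X,M\ge3$. Let $x,x'$ be positive rationals with numerators and denominators at most $X$, and let $b,b'$ be integers of modulus at most $M$. If $b\log x+b'\log x'\ne0$, then its modulus is at least $\exp(-C(\log X)^2\log M)$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
This is a special case of the theorem of Baker and W\"ustholz \cite{BW}.
\end{proof}

\begin{lemma}\label{lem:mean}
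Let $\gamma$ be as in Proposition \ref{prop:A}, fix $B\ge1$, and put $X=(\log|\gamma(2T)|)^B$. For large integers $T$, uniformly in the $x_p$,
\[
\bE_T^*\Bigl|\sum_{p\le X}x_pp^{-i\gamma(k)}\Bigr|^2\ll\sum_{p\le X}|x_p|^2.
\]
\end{lemma}

\begin{proof}
Let $F(t)=\sum_{p\le X}x_pp^{-i\gamma(t)}$ and assume that $\sum|x_p|^2=1$, so that $(\sum|x_p|)^2\le X$. Note that $X\le(\log T)^{B+1}$, and that $|\log(p/q)|\ge1/X$ for distinct $p,q\le X$. Also $\gamma(2T)\asymp\gamma(T)$, by (H3) applied to $\log|\gamma|$. Since $\gamma'\in\cH$, one of the following two cases holds for all large $t$.

\emph{Case 1: $|\gamma'(t)|\le t^{-2/3}$.} Divide $(T,2T]$ into intervals of equal length $\asymp T^{1/2}$. On each of them $F$ varies by $O(X^{1/2}T^{-1/6}\log X)=O(1)$. Each contains a proportion $O(T^{-1/2})$ of $\cS\cap(T,2T]$; for primes this is the Brun--Titchmarsh inequality. Hence, by the first derivative test,
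\[
\bE_T^*|F(k)|^2\ll1+\frac1T\int_T^{2T}|F(t)|^2\,dt\ll1+\frac{X^2}{T\min_{[T,2T]}|\gamma'|}.
\]
This is bounded by (H4).

\emph{Case 2: $|\gamma'(t)|>t^{-2/3}$.} Let $r\ge1$ be the least integer for which $\gamma^{(r)}$ is bounded. It exists by (H1). Then
\begin{equation}\label{eq:deriv}
t^{-2r/3}\le|\gamma^{(r)}(t)|\ll1,
\end{equation}
by assumption if $r=1$, and by (H2) if $r\ge2$. Cover $(T,2T]$ by $O(T^{1/4})$ intervals $I=(N,N+H]$ with integers $N\in[T,2T]$ and $H=N^{3/4}$. Let $w=1$ if $\cS=\N$, and $w=\Lambda$ if $\cS=\PP$. It suffices to prove that
\begin{equation}\label{eq:local}
\sum_{k\in I}w(k)|F(k)|^2\ll H.
\end{equation}

Call an unordered pair of distinct primes $p,q\le X$ \emph{resonant} if
\[
\Bigl|\sum_{k\in I}w(k)(p/q)^{i\gamma(k)}\Bigr|>\frac HX.
\]
Expand the square in \eqref{eq:local}. The non-resonant pairs contribute at most $H$ in total. Since $\sum_Iw\ll H$, the diagonal contributes $O(H)$, and so does any single resonant pair. It is therefore enough to show that there is at most one resonant pair.

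By (H1), if $R\ge r$ is fixed and large, then on $I$ the function $\gamma$ differs by $O(1/T)$ from its Taylor polynomial of degree $R$ at $N$. Put $\kappa=\gamma^{(r)}(N)/(2\pi r!)$. For a resonant pair, Lemma \ref{lem:weyl} gives integers $m,h$ with
\[
1\le m\ll(\log T)^C,\qquad|m\kappa\log(p/q)-h|\ll(\log T)^CT^{-3r/4}.
\]
By \eqref{eq:deriv} we have $T^{-2r/3}/X\ll|\kappa\log(p/q)|\ll\log X$. Hence $1\le|h|\le(\log T)^{C+1}$, and
\[
|m\log(p/q)-h/\kappa|\ll(\log T)^CT^{-1/12}.
\]
Suppose that $\{p',q'\}$ is another resonant pair, with integers $m',h'$. Eliminating $\kappa$, we obtain
\[
|h'm\log(p/q)-hm'\log(p'/q')|\le T^{-1/13}.
\]
The left-hand side is not zero, because the coefficients are non-zero and $p/q$ and $p'/q'$ are multiplicatively independent. By Lemma \ref{lem:baker} it is at least $\exp(-O((\log\log T)^3))$. This is a contradiction for large $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A}]
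Take $B$ from Lemma \ref{lem:short} and $X=(\log|\gamma(2T)|)^B$. By the theorem quoted in Remark \ref{rem:RH}, that lemma applies to $t=\gamma(k)$ for every $k\in(T,2T]$. So $L/L_X\to1$ uniformly at the points in question. Lemmas \ref{lem:mean} and \ref{lem:tail} then show that the upper limit in (A) is $O_\varepsilon(y^{1-2\sigma_1})$.
\end{proof}

Let us also give the variant needed for Remark \ref{rem:RH}. Suppose that $t^\delta\ll|\gamma|\ll t^a$ and that $K$ lies in the strip of that remark. We may choose $\sigma_1>1-1/(3a-1)$, which means that $3(1-\sigma_1)/(2-\sigma_1)<1/a$. By the zero-density estimate \cite[Theorem 12.1]{Mo}, the number of zeros of $L(z;\chi)$ with $\Re(z)>\sigma_1$ and $|\Im(z)|\le2U$ is
\[
\ll U^{3(1-\sigma_1)/(2-\sigma_1)}(\log U)^{O(1)}\ll U^\mu\qquad\text{for some }\mu<1/a.
\]
Take $U=|\gamma(2T)|$. Applying (H3) to $\log|\gamma|$ gives $|\gamma'|\asymp U/T$ on $[T,2T]$. So the hypothesis of Lemma \ref{lem:short} fails for only $O(U^\mu(1+XT/U))=o(T/\log T)$ integers $k\in(T,2T]$. These can be discarded, and (A) follows for this $K$ as before.

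We can now combine the two steps.

\begin{proposition}\label{prop:iff}
Suppose that $\gamma_1,\ldots,\gamma_n\in\cH\setminus\cN$ satisfy {\upshape(U)} and that every pair $(\chi_j,\gamma_j)$ satisfies {\upshape(A)}. Then the pairs are jointly universal along $\cS$ if and only if they are separated.
\end{proposition}

\begin{proof}
Assume that they are separated. Each $f_j$ has a continuous logarithm on $K$, so by Mergelyan's theorem we may suppose that $f_j=e^{g_j}$ with polynomials $g_j$. If $\varepsilon'>0$ is small enough, then \eqref{eq:approx} holds at every $k$ which satisfies the inequality of Lemma \ref{lem:finite} and avoids the $n$ exceptional sets in (A), all taken with $\varepsilon'$. Given a sequence $T\to\infty$, take the subsequence and the constant $c$ from that lemma. Choose $y$ so large that the exceptional sets have total upper density less than $c/2$. Then the proportion of solutions has lower limit at least $c/2$ along the subsequence. So it tends to zero along no sequence, which proves universality.

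Conversely, assume that separation fails for $j\ne l$. We shall use real constant targets and a vertical segment $K$ with real midpoint $\sigma$. In view of $\overline{L(\overline s+it;\chi)}=L(s-it;\overline\chi)$, we may replace $(\chi_l,\gamma_l)$ by $(\overline{\chi_l},-\gamma_l)$. So suppose that the first condition fails. Then $g=\gamma_j-\gamma_l=o(\log t)$. Let $Q$ be the product of the two moduli, and put
\[
C=\prod_{p\mid Q}\frac{1+p^{-1/2}}{1-p^{-1/2}},\qquad f_j=1,\qquad f_l=10C,\qquad\varepsilon=1.
\]
Every solution $k$ of \eqref{eq:approx} satisfies
\begin{equation}\label{eq:ratio}
|L(s+i\gamma_l(k);\chi_l)|>4C\,|L(\sigma+i\gamma_j(k);\chi_j)|\qquad(s\in K).
\end{equation}

If $g$ is bounded, then the characters are equivalent, so $|L(z;\chi_l)|\le C|L(z;\chi_j)|$ in $D$. For a long enough segment $K$ we can take $s=\sigma+ig(k)$ in \eqref{eq:ratio}, and there is no large solution.

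If $g$ is unbounded, then Kronecker's theorem and the continuity of $g$ give a sequence $T\to\infty$ along which $\chi_j(p)p^{-ig(T)}\to\chi_l(p)$ for all $p\nmid Q$. Fix $y$ and $\delta>0$. By (H3), $g(k)-g(T)\to0$ uniformly for $\delta T\le k\le T$. For these $k$ and large $T$ in the sequence,
\[
|L_y(\sigma+i\gamma_l(k);\chi_l)|\le2C\,|L_y(\sigma+i\gamma_j(k);\chi_j)|.
\]
Together with \eqref{eq:ratio}, this forces $|L/L_y-1|>1/3$ for one of the two functions. Letting $y\to\infty$ and $\delta\to0$, we see from (A) that the proportion of solutions tends to zero along the sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For both $\cS=\N$ and $\cS=\PP$, property (U) holds by \cite{Bo,BKS}, and (A) holds by Proposition \ref{prop:A}. Now apply Proposition \ref{prop:iff}. Its proof uses (A) only for the set $K$ at hand, and $\sigma$ in the second part is arbitrary. So Remark \ref{rem:RH} follows too.
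\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:powers}]
If (i) holds, then so does \eqref{eq:growth}, and each $\gamma_j\pm\gamma_l$ either vanishes identically or has modulus $\gg\log t$. Thus separation is equivalent to (ii).

If (i) fails, then some $\gamma=\gamma_j$ lies in $\cN$, and we show that $(\chi_j,\gamma)$ alone is not universal. This is clear if $\gamma$ is bounded. Otherwise apply Theorem \ref{thm:main} to the shift $\pm t$, the target $1$ and long vertical segments. We obtain $T_\nu\to\infty$ such that $|L(3/4+it;\chi_j)|<2$ whenever $|t-\gamma(T_\nu)|\le\nu$. By (H3), for fixed $\delta>0$ and large $\nu$ this covers $t=\gamma(k)$ for all $k\in[\delta T_\nu,T_\nu]$. Hence the $k\in\cS$ with $|L(3/4+i\gamma(k);\chi_j)-3|<1$ have lower relative density zero.
\end{proof}

\section{Rapidly growing shifts}

In this section we prove Theorem \ref{thm:fast}. If $g\in\cH$ does not have polynomial growth, then each of its derivatives is eventually monotone and tends to infinity in modulus. Consequently, for large integers $k\ne k'$,
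\begin{equation}\label{eq:koksma}
\begin{gathered}
g'(k+\theta)-g'(k'+\theta)\ \text{ is monotone in }\theta\in[0,1],\\
|g'(k+\theta)-g'(k'+\theta)|\ge|k-k'|.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:fast}{\upshape(a)}]
The translates $\gamma_j(\cdot+\theta)$ again lie in a Hardy field. By Proposition \ref{prop:iff}, it suffices to verify (U) and (A) for them, for almost every $\theta$.

Property (U) concerns countably many phases $\Phi$. Those of polynomial growth are covered by \cite{Bo,BKS} for every $\theta$. For the others we use Koksma's theorem \cite[Chapter 1, Theorem 4.3]{KN}. It states that a sequence of $C^1$ functions on an interval is uniformly distributed mod $1$ at almost every point, provided the differences of their derivatives are monotone and uniformly bounded away from zero. By \eqref{eq:koksma} it applies to $\Phi(k+\theta)/(2\pi)$ with large $k\in\cS$.

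For shifts of polynomial growth, (A) is Proposition \ref{prop:A}. Let $\gamma$ be one of the other shifts. By conjugation we may assume that it is positive. It is enough to treat one $K$ and one $\varepsilon$, since countably many of them suffice. Let $T$ be a large power of $2$, and put $Y=T^{1/10}$.

For distinct $p,q\le Y$, the first derivative test and \eqref{eq:koksma} give
\[
\int_0^1\bigl|\bE_T^*(p/q)^{i\gamma(k+\theta)}\bigr|^2\,d\theta\ll\frac{Y(\log T)^2}T.
\]
So all these averages have modulus at most $1/Y$, except for a set of $\theta$ of measure $O(Y^5(\log T)^2/T)$. By the Borel--Cantelli lemma, for almost every $\theta$ and all large $T$, inequality \eqref{eq:MV} holds for $\tau=\gamma(k+\theta)$ under $\bP_T^*$, with $X=Y$ and $C=2$. Lemma \ref{lem:tail} therefore controls $L_Y/L_y$, and it remains to control $L/L_Y$.

Let $\mathcal E_T$ be the set of real $t$ with $\max_K|L(s+it;\chi)/L_Y(s+it;\chi)-1|>\varepsilon$. For $U\ge T$ put $X=\max(Y,(\log2U)^B)$, with $B$ from Lemma \ref{lem:short}. As $X^2\le U$, termwise integration gives \eqref{eq:MV} for $\tau$ uniform on $[U,2U]$, with an absolute constant. Lemmas \ref{lem:short} and \ref{lem:tail} yield
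\[
\operatorname{meas}(\mathcal E_T\cap[U,2U])\ll UY^{1-2\sigma_1}.
\]
The derivative $w$ of the inverse function of $\gamma$ is decreasing, so
\[
\int_{\mathcal E_T\cap[U,2U]}w(t)\,dt\ll Y^{1-2\sigma_1}\int_{U/2}^Uw(t)\,dt.
\]
Summing over $U=2^h\gamma(T)\le\gamma(2T+1)$, $h\ge0$, we find that the $\tau\in[T,2T+1]$ with $\gamma(\tau)\in\mathcal E_T$ have measure $O(TY^{1-2\sigma_1})$. Hence
\[
\int_0^1\bP_T^*\bigl(\gamma(k+\theta)\in\mathcal E_T\bigr)\,d\theta\ll Y^{1-2\sigma_1}\log T.
\]
This is summable over the powers of $2$. So the integrand tends to zero for almost every $\theta$, and (A) follows.
\end{proof}

The example in part (b) is in the spirit of Boshernitzan's work \cite{Bo}. Beyond polynomial growth, membership of a Hardy field can survive bounded changes at the integers.

\begin{proof}[Proof of Theorem \ref{thm:fast}{\upshape(b)}]
Call a real number $t$ good if $|L(s+it;\chi)-s|<1/2$ for both $s=3/4$ and $s=3/4+i$. The numbers $t$ and $t+1$ are never both good. Otherwise $L(3/4+i+it;\chi)$ would be at distance less than $1/2$ from both $3/4$ and $3/4+i$.

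The series $\sum_{m\ge0}z^{2^m}$ satisfies no non-trivial algebraic differential equation over $\C(z)$ (see \cite{Ma}). Hence neither does
\[
u(t)=1+\sum_{m\ge0}t^{-2^m}.
\]
For each large integer $k$ choose $\epsilon_k\in\{0,1\}$ such that $g(k)u(k)+\epsilon_k$ is not good. Let $\psi$ be a smooth function supported in $(-1/2,1/2)$ with $\psi(0)=1$, and put
\[
v(t)=u(t)+\frac1{g(t)}\sum_k\epsilon_k\psi(t-k).
\]
By (H1) applied to $1/g$, the function $v-u$ and each of its derivatives are $O(t^{-A})$ for every $A$.

Let $P$ be a non-zero real polynomial. Then $P(t,u,u',\ldots,u^{(r)})$ is a non-zero convergent Laurent series in $1/t$, so it is asymptotic to $ct^m$ for some $c\ne0$ and $m\in\Z$. The same is then true of $P(t,v,v',\ldots,v^{(r)})$, which therefore has no large zeros. It follows that $\R(t,v,v',\ldots)$ is a Hardy field. An extension of it which is closed under $\exp$ and $\log|\cdot|$ contains $g$, and hence $\gamma=gv$. Finally, $\gamma\sim g$, and $\gamma(k)=g(k)u(k)+\epsilon_k$ is not good for any large $k$.
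\end{proof}

\end{document}
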